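\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textheight=8.77in, textwidth=6.8in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{FourRemarks}{Four Remarks}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}
\title[Quadratic twists of CM elliptic curves]{Quadratic twists of CM elliptic curves\\ without the Parity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Mordell curve $E^{(a)}:y^2=x^3-a$, we prove unconditionally that
$$
\#\{-X<-D<0\ :\ E^{(a)}_{-D}(\Q)\text{ has rank}\geq2\}\gg_a X^{\frac1{11}}/(\log X)^2 .
$$
For the curves $y^2=x^3+ax$ we obtain $\gg_a X^{\frac14}$ quadratic twists of rank $\geq 2$. These are the two families that the theorems of Mestre, Stewart--Top and Xarles leave out, so a power lower bound now holds for every elliptic curve over $\Q$. We also prove that every other CM elliptic curve over $\Q$ has at least a power of $X$ quadratic twists of rank $\geq3$.
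\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{Intro}

Griffin, Ono and Tsai \cite{GOT} used rational points on quadratic twists of the Mordell curves
$$
E^{(a)}:\ \ y^2=x^3-a
$$
to study two classical problems at once. The first is Gauss's problem of bounding the class number $h(-D)$ effectively from below. The second is to count quadratic twists of rank at least $2$. They found $\gg X^{\frac12-\varepsilon}$ fundamental discriminants $-X<-D<0$ that satisfy an effective class number bound, and for which $E^{(a)}_{-D}(\Q)$ has rank $\geq2$ provided that the Parity Conjecture holds.

A recent preprint \cite{OpenAI} (see also \cite{Granville}) excludes Landau--Siegel zeros, and so gives an effective bound $h(-D)\gg\sqrt D/\log D$ for all $D$. The Parity Conjecture remains open, and this paper concerns what can be proved about the second problem without it.

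Let $E:y^2=f(x)$ be an elliptic curve over $\Q$, where $f$ is a monic cubic. We write $E_d$ for the twist $dy^2=f(x)$ and $r_\Q(E_d)$ for its Mordell--Weil rank, and we let
\begin{equation}
N_r(E;X):=\#\{d\text{ square-free}\ :\ |d|\leq X\text{ and }r_\Q(E_d)\geq r\}.
\end{equation}
Gouv\^ea and Mazur \cite{GM} deduced $N_2(E;X)\gg X^{\frac12-\varepsilon}$ from the Parity Conjecture. The unconditional results come from twists over $\Q(t)$ with two independent points. When $j(E)\neq0,1728$, Mestre \cite{Mestre} constructed such a twist, and Stewart and Top \cite[Theorem 3]{ST} used it to prove that $N_2(E;X)\gg X^{\frac17}/(\log X)^2$. A construction of Xarles \cite{Xarles}, for the same $j$-invariants, raises the exponent to $\frac16$. Larger exponents, and twists of rank $3$ and $4$, are known for special families \cite{RS,RS4,ST}.

The excluded values $j=0$ and $j=1728$ each account for infinitely many families of quadratic twists, and the Mordell curves are among them. Our first two theorems treat all of these families.

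\begin{theorem}\label{Mordell}
If $a$ is a non-zero integer, then the following are true.

\noindent
(1) As $-D$ runs over fundamental discriminants, we have
$$
\#\left\{-X<-D<0\ :\ r_\Q(E^{(a)}_{-D})\geq2\right\}\gg_a\frac{X^{\frac1{11}}}{(\log X)^2}.
$$

\noindent
(2) There are $\gg_aX^{\frac1{11}}/(\log X)^2$ square-free $d$ with $|d|\leq X$ for which $E^{(a)}_d$ has rank $\geq2$ and root number $-1$. Under the Parity Conjecture, these twists have rank $\geq3$.
\end{theorem}

\begin{theorem}\label{Gaussian}
If $a$ is a non-zero integer and $E$ is the curve $y^2=x^3+ax$, then $N_2(E;X)\gg_aX^{\frac14}$.
\end{theorem}

Together with the work of Mestre and of Stewart and Top, these theorems give the following.

\begin{corollary}\label{All}
Every elliptic curve $E/\Q$ satisfies $N_2(E;X)\gg_EX^{\frac1{11}}/(\log X)^2$.
\end{corollary}

The proof of Theorem~\ref{Mordell} uses complex multiplication to convert points defined over the CM field into rational points. For the remaining CM curves, the same device produces three independent points.

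\begin{theorem}\label{Three}
Suppose that $E/\Q$ has complex multiplication and that $j(E)\neq0,1728$. Then
$$
N_3(E;X)\gg_E\frac{X^{\theta}}{(\log X)^2},
$$
where $\theta=\frac1{12}$ if $j(E)\in\{8000,54000\}$, and $\theta=\frac16$ for the other nine $j$-invariants.
\end{theorem}

\begin{FourRemarks}\ \

\noindent
(1) These results fall well short of the natural goal, which is the exponent $\frac12$ of \cite{GM,GOT} without the Parity Conjecture. We do not reach it for any curve. We also do not improve on Xarles's exponent for curves without complex multiplication.

\smallskip
\noindent
(2) Mestre's theorem is sometimes quoted for all elliptic curves over $\Q$, and the exponent $\frac17$ is quoted for $E^{(a)}$ in \cite{GOT}. However, Mestre's twist of $y^2=x^3+Ax+B$ is by the polynomial
$$
-AB(t^2+1)\left(B^2(t^4+t^2+1)^3+A^3t^4(t^2+1)^2\right),
$$
and \cite[Theorem 3]{ST} assumes that $AB\neq0$. We know of no published construction that applies to all of the curves in Theorem~\ref{Mordell} or in Theorem~\ref{Gaussian}.

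\smallskip
\noindent
(3) The case $j(E)=287496$ of Theorem~\ref{Three} is due to Rubin and Silverberg \cite{RS}. The curves in their rank $3$ families all have three rational points of order $2$. Six of the $j$-invariants in Theorem~\ref{Three} belong to curves with none.

\smallskip
\noindent
(4) Testing independence with differentials, and the counting argument in Section~\ref{Counting}, are due to Stewart and Top \cite{ST}. The use of M\"obius transformations that permute the roots of $f$ is due to Mestre and to Rubin and Silverberg (see \cite{RS}), and Lemma~\ref{MestreForm} is a symmetric form of Mestre's construction. Our contributions are the identities in Section~\ref{Twists} and the descent from the CM field.
\end{FourRemarks}

\begin{example}
Let $k$ be the integer in \cite[Example 2]{GOT}, for which Elkies showed that $r_\Q(E^{(k)})\geq17$. By Theorem~\ref{Mordell}, the curve $E^{(k)}$ has rank at least $19$ over $\gg X^{\frac1{11}}/(\log X)^2$ of the fields $\Q(\sqrt{-D})$ with $D<X$.
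\end{example}

\begin{example}
The curve $E^{(2)}:y^2=x^3-2$ is isogenous to a curve with $j=-12288000$. Theorem~\ref{Three} therefore gives $N_3(E^{(2)};X)\gg X^{\frac16}/(\log X)^2$.
\end{example}

In Section~\ref{Twists} we prove a rank criterion and construct twists of rank $\geq2$ over $\Q(t)$ for $j=0$ and $j=1728$. In Section~\ref{Counting} we count specializations with prescribed local behavior. Section~\ref{TwoProofs} contains the proofs of Theorems~\ref{Mordell} and \ref{Gaussian}, and Section~\ref{ThreeProof} contains the proof of Theorem~\ref{Three}.

\section{Twists over $\Q(t)$ and complex multiplication}\label{Twists}

\subsection{A rank criterion}

Let $g\in\Q(t)^\times$, and let $E_g$ be the curve $gy^2=f(x)$ over $\Q(t)$. If $K$ is a number field and $P=(x,y)\in E_g(K(t))$ has $y\neq0$, then we let
\begin{equation}
\lambda(P):=\frac1y\cdot\frac{dx}{dt}\in K(t).
\end{equation}
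We let $\lambda(P):=0$ when $2P=0$.

\begin{lemma}\label{Criterion}
Suppose that $K=\Q$, or that $K$ is an imaginary quadratic field and $E$ has complex multiplication by an order in $K$. If there are points $P_1,\dots,P_r\in E_g(K(t))$, with $r\geq1$, for which $\lambda(P_1),\dots,\lambda(P_r)$ are linearly independent over $K$, then $g$ is not a square in $\overline\Q(t)$, and $E_g(\Q(t))$ has rank at least $r$.
\end{lemma}

\begin{proof}
If $g$ were a square in $\overline\Q(t)$, then $P_1$ would give a non-constant map from $\mathbb P^1$ to $E$, which is impossible. Let $C$ be the smooth projective curve $s^2=g(t)$, and let $\iota$ be the involution $s\mapsto-s$. Sending $P=(x,y)$ to $\varphi_P:=(x,sy)$ identifies $E_g(K(t))$ with the group of $K$-morphisms $\varphi:C\to E$ that satisfy $\varphi\circ\iota=-\varphi$. For the invariant differential $\omega=dx/y$ on $E$, we have
$$
\varphi_P^*\omega=\lambda(P)\,\frac{dt}s .
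$$
Hence $\lambda$ is a homomorphism. This proves the lemma when $K=\Q$.

In the CM case, each element $\alpha$ of the order gives an endomorphism $[\alpha]$ of $E$ that is defined over $K$ and satisfies $[\alpha]^*\omega=\alpha\omega$ (see \cite[Proposition II.1.1 and Theorem II.2.2]{SilAT}). Therefore the $\Q$-span $V$ of $\lambda(E_g(K(t)))$ is a $K$-vector space, and its dimension is at least $r$. Since $E_g$ is defined over $\Q(t)$, conjugation of coefficients satisfies $\lambda(\overline P)=\overline{\lambda(P)}$, and so it acts semilinearly on $V$. Its fixed space has dimension $\dim_KV$ over $\Q$, and is spanned by the elements $\lambda(P+\overline P)$. As $P+\overline P\in E_g(\Q(t))$, the lemma follows.
\end{proof}

\subsection{The Mordell curves}

We define the binary sextic
\begin{align*}
S(U,V)&:=U^6-12U^5V-135U^4V^2-72U^3V^3+171U^2V^4-108UV^5+27V^6\\
&\phantom{:}=(U^2+6UV-3V^2)(U^4-18U^3V-24U^2V^2+18UV^3-9V^4),
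\end{align*}
and we let
\begin{equation}\label{Ga}
G_a(t):=-3(t^3-a)\,S(t^3-a,\,3t^3).
\end{equation}

\begin{lemma}\label{MordellTwist}
If $a$ is a non-zero integer, then the following are true.

\noindent
(1) The polynomial $G_a$ has degree $21$, and it has a simple irrational root.

\noindent
(2) The twist of $E^{(a)}$ by $G_a$ has rank at least $2$ over $\Q(t)$.
\end{lemma}

\begin{proof}
Let $w:=(t^3-a)/(3t^3)$. The coefficient of $t^{21}$ in $G_a$ is $-3S(1,3)=-3\cdot4096$. Modulo $w^2+6w-3$, the quartic factor of $S(w,1)$ is $360-792w$. Thus $w_0:=-3+2\sqrt3$ is a simple root of $wS(w,1)$. The equation $w=w_0$ reads $t^3=a/(1-3w_0)$. Its three solutions are distinct and irrational, and so they are simple irrational roots of $G_a$. This proves (1).

For (2), we exhibit three points of a twist that lie on the line $y=x-t$. Let $\vartheta:=\sqrt{-3}$ and $K:=\Q(\vartheta)$, and define
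\begin{equation}\label{u}
u_0:=-\frac{w^2+3}{4w},\qquad
u_1:=\frac{2\vartheta w(w-\vartheta)}{(w+\vartheta)^2},\qquad
u_2:=-\frac{2\vartheta w(w+\vartheta)}{(w-\vartheta)^2}.
\end{equation}
We have
$$
u_1u_2=\frac{12w^2}{w^2+3}\qquad\text{and}\qquad u_1+u_2=\frac{36w(w^2-1)}{(w^2+3)^2}.
$$
It follows that
$$
u_0u_1+u_0u_2+u_1u_2=\frac{12w^2-9(w^2-1)}{w^2+3}=3\qquad\text{and}\qquad u_0u_1u_2=-3w .
$$
The $u_i$ are therefore the roots of $Z^3-\sigma Z^2+3Z+3w$, where $\sigma:=u_0+u_1+u_2\in\Q(t)$. Since $t^3-a=3wt^3$, we obtain
\begin{equation}\label{Key}
t^3(1+u_i)^3-a=t^3\left(u_i^3+3u_i^2+3u_i+3w\right)=t(3+\sigma)\cdot(tu_i)^2 .
\end{equation}
Let $g:=t(3+\sigma)\in\Q(t)$. By (\ref{Key}), the points $P_i:=(t(1+u_i),\,tu_i)$ lie in $E^{(a)}_g(K(t))$. Moreover,
$$
3+\sigma=\frac{(12w-w^2-3)(w^2+3)^2+144w^2(w^2-1)}{4w(w^2+3)^2}=-\frac{S(w,1)}{4w(w^2+3)^2}.
$$
As $t/w=3t^4/(t^3-a)$, the ratio $g/G_a$ is a square in $\Q(t)$.

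It remains to check independence. We have $t\,dw/dt=1-3w$, and so
$$
t\lambda(P_i)=1+\frac1{u_i}+\frac{1-3w}{u_i}\cdot\frac{du_i}{dw}.
$$
Substituting (\ref{u}) gives
\begin{align*}
t\lambda(P_0)&=1-\frac{4w}{w^2+3}+(1-3w)\left(\frac{2w}{w^2+3}-\frac1w\right),\\
t\lambda(P_1)&=1+\frac{(w+\vartheta)^2}{2\vartheta w(w-\vartheta)}+(1-3w)\left(\frac1w+\frac1{w-\vartheta}-\frac2{w+\vartheta}\right).
\end{align*}
As functions of $w$, these have residues $-1$ and $\frac12$ at $w=0$, and they take the values $-2$ and $1+\frac1{2\vartheta}$ at $w=\infty$. Hence they are not proportional. Since $E^{(a)}$ has complex multiplication by an order in $K$, Lemma~\ref{Criterion} gives (2).
\end{proof}

\subsection{The curves with $j=1728$}

In this case two points can be written down over $\Q(t)$ directly.

\begin{lemma}\label{GaussianTwist}
If $a$ is a non-zero integer, then the twist of $y^2=x^3+ax$ by
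$$
H_a(t):=t(t^2+16a)(t^2+25a)(t^2-20a)
$$
has rank at least $2$ over $\Q(t)$.
\end{lemma}

\begin{proof}
The identities
\begin{align*}
81at^2+(t^2-20a)^2&=(t^2+16a)(t^2+25a),\\
t^2(t^2+16a)^2+a(t^2-20a)^2&=(t^2+25a)(t^2+4a)^2
\end{align*}
show that the curve $H_ay^2=x(x^2+a)$ contains the points
$$
P_1:=\left(\frac{9at}{t^2-20a},\ \frac{3a}{(t^2-20a)^2}\right)\quad\text{and}\quad
P_2:=\left(\frac{t(t^2+16a)}{t^2-20a},\ \frac{t^2+4a}{(t^2-20a)^2}\right).
$$
Differentiating, we find that $\lambda(P_1)=-3(t^2+20a)$ and $\lambda(P_2)=t^2-80a$. These are linearly independent, and so Lemma~\ref{Criterion} applies with $K=\Q$.
\end{proof}

\section{An auxiliary counting result}\label{Counting}

We recall the following consequence of the work of Stewart and Top \cite{ST}.

\begin{theorem}[Theorem 5.1 of \cite{RS}]\label{STcount}
Let $E/\Q$ be an elliptic curve, and let $g\in\Q[t]$ be non-constant and square-free, of degree at most $2k$. If $E_g(\Q(t))$ has rank at least $r$, then $N_r(E;X)\gg X^{\frac1k}/(\log X)^2$. If in addition each irreducible factor of $g$ has degree at most $6$, then $N_r(E;X)\gg X^{\frac1k}$.
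\end{theorem}

For Theorem~\ref{Mordell} we must also control the sign of the twist and its root number. We therefore give the argument of Stewart and Top in the form that we need.

\begin{lemma}\label{Local}
Suppose that $G\in\Z[t]$ has degree at most $2k$ and has a simple irrational root. Let $t_0\in\Q$ satisfy $G(t_0)\neq0$, and let $\Sigma$ be a finite set of places of $\Q$ that contains $\infty$. Then there are $\gg X^{\frac1k}/(\log X)^2$ square-free $d$ with $|d|\leq X$ such that $d/G(t_0)$ is a square at every place in $\Sigma$, and $d\in G(t)\Q^{\times2}$ for some $t\in\Q$.
\end{lemma}

\begin{proof}
The implied constants may depend on $G$, $k$, $t_0$ and $\Sigma$. Let $F(u,v):=v^{2k}G(u/v)$, and write $t_0=u_0/v_0$ with integers $u_0$ and $v_0>0$. Choose a positive integer $M$ and an open cone $\mathcal C\subset\{v>0\}$ containing $(u_0,v_0)$ with the following property: if $(u,v)\in\mathcal C\cap\Z^2$ and $(u,v)\equiv(u_0,v_0)\pmod M$, then $F(u,v)/F(u_0,v_0)$ is a non-zero square at every place in $\Sigma$.

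Let $\phi\in\Z[t]$ be the minimal polynomial of the given root, and let $\Phi$ be the corresponding binary form. Let $Y$ be large. By the prime ideal theorem, there are $\gg Y/\log Y$ primes $Y<p\leq2Y$ for which $\phi$ has a root $\nu_p$ modulo $p$. Since $Y$ is large, $p\nmid M$, and $\nu_p$ is a simple root of $G$ modulo $p$. We consider the lattices
$$
L_p:=\{(u,v)\in\Z^2\ :\ u\equiv\nu_pv\!\!\pmod p\},
$$
each of which has determinant $p$.

If $(u,v)\in L_p$ is non-zero, then $p$ divides $\Phi(u,v)$, which is non-zero because $\phi$ has no rational root. Thus a non-zero vector of length at most $Y$ lies in $O(1)$ of the lattices. Consequently, for small $\eta>0$, only $O(\eta^2Y/\log Y)$ of the lattices contain a non-zero vector of length at most $\eta\sqrt{Y/\log Y}$. We fix $\eta$ so that this excludes at most half of the primes. By Minkowski's second theorem, each remaining $L_p$ has a basis $\mathbf e_1,\mathbf e_2$ of vectors of length $O(\sqrt{Y\log Y})$.

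The vectors in $L_p$ that are congruent to $(u_0,v_0)$ modulo $M$ form a coset of $ML_p$. This coset contains a vector $\mathbf z$ of length $O(\sqrt{Y\log Y})$ for which
$$
\mathbf z,\qquad\mathbf z+M\mathbf e_1,\qquad\mathbf z+M\mathbf e_2
$$
all lie in $\mathcal C$. Each of these three vectors $(u,v)$ has $0<v<p$ and $p\mid F(u,v)$. By Hensel's Lemma, we have $p^2\mid F(u,v)$ only if $u\equiv\widetilde\nu_pv\pmod{p^2}$, where $\widetilde\nu_p$ is the root of $G$ modulo $p^2$ that lifts $\nu_p$. This congruence defines a sublattice of index $p$ in $L_p$. Since $p\nmid M$, it cannot contain all three vectors.

Hence $p$ exactly divides $F(u,v)$ for one of them. The square-free part $d$ of this value has the required local behavior, is divisible by $p$, and satisfies $|d|\ll(Y\log Y)^k$. Each such $d$ arises from $O(1)$ primes $p$, and so we obtain $\gg Y/\log Y$ distinct values. The lemma follows by letting $Y$ be a small constant multiple of $X^{\frac1k}/\log X$.
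\end{proof}

\section{Proof of Theorems~\ref{Mordell} and \ref{Gaussian}}\label{TwoProofs}

\begin{proof}[Proof of Theorem~\ref{Mordell}]
The polynomial $G_a$ is not a square in $\overline\Q(t)$, and so Silverman's specialization theorem \cite[Theorem C]{SilSp} applies to the twist of $E^{(a)}$ by $G_a$. It asserts that specialization of the Mordell--Weil group is injective at all but finitely many $t\in\Q$. By Lemma~\ref{MordellTwist} (2), all but finitely many square-free $d$ that lie in some class $G_a(t)\Q^{\times2}$ satisfy $r_\Q(E^{(a)}_d)\geq2$.

Since $G_a$ has odd degree, there is a $t_0\in\Q$ with $G_a(t_0)<0$. By Lemma~\ref{MordellTwist} (1), we may apply Lemma~\ref{Local} with $k=11$ and $\Sigma=\{\infty\}$, and with $X/5$ in place of $X$. The discriminant of $\Q(\sqrt d)$ is $d$ or $4d$, and so this proves (1).

For (2), let $\Sigma$ consist of $\infty$ and the primes dividing $6a$. At a prime $p\notin\Sigma$, the local root number of $E^{(a)}_d$ is the Hilbert symbol $(d,-1)_p$, and at $\infty$ it is $-1$ (see \cite{Rohrlich}). If $d/d'$ is a square at each prime in $\Sigma$, then the product formula for the Hilbert symbol shows that the global root numbers satisfy
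\begin{equation}\label{Root}
W(E^{(a)}_d)\,W(E^{(a)}_{d'})=\operatorname{sgn}(dd').
\end{equation}
By weak approximation, there is a $t_1\in\Q$ with $G_a(t_1)>0$ for which $G_a(t_1)/G_a(t_0)$ is a square at each prime in $\Sigma$. By (\ref{Root}), the twist by $G_a(t_i)$ has root number $-1$ for one $i\in\{0,1\}$. We apply Lemma~\ref{Local} with this $t_i$. By (\ref{Root}) again, every resulting twist has root number $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gaussian}]
The polynomial $H_a$ is square-free of degree $7$, and its irreducible factors have degree at most $2$. The theorem follows from Lemma~\ref{GaussianTwist} and Theorem~\ref{STcount} with $k=4$.
\end{proof}

\section{Proof of Theorem~\ref{Three}}\label{ThreeProof}

Throughout this section, $E:y^2=f(x)$ has complex multiplication by an order in $K=\Q(\vartheta)$, where $\vartheta=\sqrt{-n}$ and $n$ is a positive square-free integer. Each of the next two lemmas produces one point over $\Q(t)$ and a conjugate pair of points over $K(t)$.

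\begin{lemma}\label{Mobius}
Suppose that $h(x)=\alpha+\beta/(x-\delta)$ permutes the roots of $f$, where $\alpha,\beta,\delta\in K$, $\beta\neq0$ and $\delta\notin\Q$. If $f(\alpha)(x_0-\delta)$ is a square in $K$ for some $x_0\in\Q$, then $N_3(E;X)\gg X^{\frac16}/(\log X)^2$.
\end{lemma}

\begin{proof}
Since $h(\infty)=\alpha$, we have $f(\alpha)\neq0$. Comparing divisors and values at infinity gives
\begin{equation}\label{fh}
f(h(x))=\frac{f(\alpha)f(x)}{(x-\delta)^3}.
\end{equation}
For variables $p$ and $q$, let $\rho:=p+q\vartheta$ and $\overline\rho:=p-q\vartheta$. The equation
\begin{equation}\label{Conic}
\delta+\frac{\rho^2}{f(\alpha)}=\overline\delta+\frac{\overline\rho^{\,2}}{f(\overline\alpha)}
\end{equation}
defines a conic over $\Q$ in the $(p,q)$-plane. It is nonsingular because $\delta\neq\overline\delta$, and it has a rational point by hypothesis. Its function field is therefore $\Q(t)$ for some $t$.

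Let $x\in\Q(t)$ be the common value of the two sides of (\ref{Conic}). Then $K(t)=K(x)(\rho,\overline\rho)$ is a biquadratic extension of $K(x)$. In particular, $x$ has degree $4$ as a function of $t$. Its poles have even order, because $x-\delta=\rho^2/f(\alpha)$. Hence $g:=f(x)$ has odd order at no more than $12$ points of $\mathbb P^1$, and so it is equivalent, modulo squares, to a square-free polynomial of degree at most $12$.

By (\ref{fh}), the group $E_g(K(t))$ contains
$$
P_0:=(x,1),\qquad P_1:=\left(h(x),\frac{f(\alpha)^2}{\rho^3}\right),\qquad P_2:=\overline{P_1}.
$$
Writing $x':=dx/dt$, we find that
$$
\lambda(P_0)=x',\qquad\lambda(P_1)=-\frac{\beta x'}{\rho},\qquad\lambda(P_2)=-\frac{\overline\beta x'}{\overline\rho}.
$$
The functions $1$, $1/\rho$ and $1/\overline\rho$ are linearly independent over $K(x)$. We conclude by Lemma~\ref{Criterion} and Theorem~\ref{STcount}.
\end{proof}

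\begin{lemma}\label{MestreForm}
If $j(E)\neq0,1728$ and $n\in\{2,3\}$, then $N_3(E;X)\gg X^{\frac1{12}}/(\log X)^2$.
\end{lemma}

\begin{proof}
We may assume that $f(x)=x^3+Ax+B$, where $AB\neq0$. Let $\rho_0:=1$, $\rho_1:=p+q\vartheta$ and $\rho_2:=p-q\vartheta$. The equation $\rho_0^2+\rho_1^2+\rho_2^2=0$ defines the conic $2p^2-2nq^2+1=0$. It contains $(0,\frac12)$ when $n=2$, and $(\frac12,\frac12)$ when $n=3$. Its function field is therefore $\Q(t)$ for some $t$.

The functions $z_i:=\rho_i^2$ have sum $0$, and so they are the roots of $Z^3+e_2Z-e_3$, where $e_3=z_1z_2$ and $e_2=z_1z_2-1$ lie in $\Q(t)$. If we let $\mu:=-Be_2/(Ae_3)$, then
$$
f(\mu z_i)=\mu^3z_i^3+\frac B{e_3}(e_3-e_2z_i)=g\rho_i^6,\qquad\text{where }g:=\mu^3+\frac B{e_3}=f(\mu).
$$
Thus $P_i:=(\mu z_i,\rho_i^3)\in E_g(K(t))$. Each $\mu z_i$ is a non-constant element of $K(z_1)$, as it has a pole where one of the other two $z_j$ vanishes. It follows that
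$$
\lambda(P_i)\in K(z_1)^\times\cdot\rho_i\cdot\frac{dz_1}{dt}.
$$
Since $1,\rho_1,\rho_2$ are linearly independent over $K(z_1)$, Lemma~\ref{Criterion} shows that $E_g(\Q(t))$ has rank at least $3$. Finally, $\mu$ has degree $2$ in $z_1$, and hence degree $8$ in $t$, and its poles in $t$ have even order. Therefore $g$ has odd order at no more than $24$ points, and Theorem~\ref{STcount} applies with $k=12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Three}]
The conclusion is unchanged if we replace $E$ by a quadratic twist or by an isogenous curve. Since $j(E)\neq0,1728$, it suffices to treat one curve for each of the orders of discriminant
$$
-7,\ -8,\ -11,\ -12,\ -16,\ -19,\ -27,\ -28,\ -43,\ -67,\ -163 .
$$

\smallskip
\noindent
\emph{Discriminants $-11,-19,-27,-43,-67,-163$.}
The following table shows that $j(E)-1728$ is $-n$ times a square, and that $n=k^2+2l^2$ for positive integers $k$ and $l$.
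$$
\begin{array}{c|c|c|c}
\text{discriminant}&j(E)&j(E)-1728&(k,l)\\ \hline
-11&-32^3&-11\cdot56^2&(3,1)\\
-19&-96^3&-19\cdot216^2&(1,3)\\
-27&-3\cdot160^3&-3\cdot2024^2&(1,1)\\
-43&-960^3&-43\cdot4536^2&(5,3)\\
-67&-5280^3&-67\cdot46872^2&(7,3)\\
-163&-640320^3&-163\cdot40133016^2&(1,9)
\end{array}
$$
Write $E$ as $y^2=\xi^3+A\xi+B$. Since $j(E)-1728=-(216B)^2/(4A^3+27B^2)$, we have $4A^3+27B^2=nm^2$ for some $m\in\Q^\times$. The substitution $x=(6A\xi+9B)/m$ gives
$$
216A^3(\xi^3+A\xi+B)=m^3f(x),\qquad\text{where }f(x):=x^3+9nx-\frac{27B}m(x^2+n).
$$
We may therefore assume that $E$ is $y^2=f(x)$. Let
$$
h(x):=\frac{\vartheta(x-3\vartheta)}{x+\vartheta},
$$
so that $\alpha=\vartheta$ and $\delta=-\vartheta$. Substituting $h(x)$ for $x$ multiplies each of $x^3+9nx$ and $x^2+n$ by $-8\vartheta^3/(x+\vartheta)^3$. Hence $h$ permutes the roots of $f$, and $f(\alpha)=-8\vartheta^3$. For $x_0:=-nk/l^2$, we have
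$$
f(\alpha)(x_0-\delta)=4\vartheta^2\left(2n+\frac{2nk}{l^2}\vartheta\right)=\left(2\vartheta\cdot\frac{n+k\vartheta}l\right)^2,
$$
and so Lemma~\ref{Mobius} applies.

\smallskip
\noindent
\emph{Discriminants $-7$ and $-28$.}
These two cases are related by a rational $2$-isogeny, and so we may take $f(x)=x^3+21x^2+112x$, for which $j(E)=-3375$. The roots of $f$ are $0$, $e$ and $\overline e$, where $e:=(-21+\vartheta)/2$. Let
$$
\alpha=\delta:=\frac{\overline e^{\,2}}{2\overline e-e}=\frac{-119+5\vartheta}{12}
\qquad\text{and}\qquad h(x):=\frac{\alpha(x-e)}{x-\alpha}.
$$
Then $h$ exchanges $0$ and $e$, and fixes $\overline e$. We have
$$
\alpha-e=\frac{(\overline e-e)^2}{2\overline e-e}\qquad\text{and}\qquad\alpha-\overline e=\frac{\overline e(e-\overline e)}{2\overline e-e}.
$$
Therefore, modulo squares in $K^\times$, the element $f(\alpha)(0-\delta)=-\alpha^2(\alpha-e)(\alpha-\overline e)$ equals
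$$
\overline e(\overline e-e)=\frac{-7+21\vartheta}2=\left(\frac{7+3\vartheta}2\right)^2 .
$$
Lemma~\ref{Mobius} applies with $x_0=0$.

\smallskip
\noindent
\emph{Discriminant $-16$.}
Here $E$ is isogenous to a quadratic twist of $y^2=x^3-x$. Rubin and Silverberg \cite[Theorem 4.5]{RS} proved that the twist of this curve by $6(t^{12}-33t^8-33t^4+1)$ has rank at least $3$ over $\Q(t)$. Theorem~\ref{STcount} applies with $k=6$.

\smallskip
\noindent
\emph{Discriminants $-8$ and $-12$.}
These are the cases $j(E)=8000$ and $j(E)=54000$, where $n=2$ and $n=3$ respectively. They follow from Lemma~\ref{MestreForm}.
\end{proof}

\end{document}
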